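# A general Cyclic Lemma for the sandpile model, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aval, D'Adderio, Dukes and Le Borgne proved that every toppling-and-permuting class on $K_{m,n}$ contains exactly $m$ sorted stable configurations. We extend this Cyclic Lemma, with its grading, to a class of multigraphs that includes Ferrers graphs and threshold graphs. We also obtain a Cyclic Lemma for every complete multipartite graph. We then prove a converse: among graphs with large twin classes, we determine all graphs and all height bounds for which such a lemma holds.

## 1. Introduction

### Previous results

The Cyclic Lemma of [ADDL, Lemma 3.1 and Section 5] concerns $K_{m,n}$ with the sink in the part of size $m$. In sandpile language, each toppling-and-permuting class contains exactly $m$ sorted stable configurations. They are graded from the parking configuration to the recurrent one, which corresponds to a parallelogram polyomino.

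Analogues are known for two other families.

* On $K_n$, each toppling class contains exactly $n$ configurations with heights in $\{0,\dots,n-1\}$ [CL, Corollary 4]. This is a form of Pollak's argument for parking functions.
* On the complete split graph, Derycke, Dukes and Le Borgne [DDL, Theorem 6.1] split a slightly enlarged set of sorted "quasi-stable" configurations into classes of equal size. They "suspect that such lemmas are instances of a more general result".

We prove such a general result and determine its scope. The multivariate cyclic lemma of Chaumont and Liu [ChL] is of a different kind: it counts good shifts by a determinant and does not concern toppling classes.

### Conventions

A *graph* is a finite connected multigraph on $V\cup\{s\}$, where $s$ is the sink. Loops are allowed. For $u,v\in V$, let $A_{uv}$ be the number of edges $uv$, and let $a_v$ be the number of edges $vs$. Put
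$$d_v=a_v+\sum_{u\in V}A_{uv},\qquad D=\operatorname{diag}(d_v),\qquad L=D-A .$$
Then $L$ is invertible and $L\mathbf 1=a$. We write $e_v$ for unit vectors and $\mathbf 1_U$ for indicator vectors.

The *toppling classes* are the cosets of $\Lambda=L\mathbb Z^V$. A configuration $c\in\mathbb Z^V$ is *stable* if $0\le c_v<d_v$ for all $v$. A loop does not change $L$; it only allows one more grain at its vertex.

A configuration $c\ge0$ is *parking* if $c-L\mathbf 1_U$ has a negative entry for every nonempty $U\subseteq V$. A configuration $c$ is *recurrent* if and only if $d-\mathbf 1-c$ is parking. Each toppling class contains exactly one parking configuration [BN, Proposition 3.1], hence exactly one recurrent configuration. Both are stable.

**Definition.** A graph is *nested* if there are a total order on $V$ and a vector $r\in\mathbb Z_{\ge0}^V$ such that
$$A_{uv}=a_ur_v\qquad\text{whenever }u\le v .$$

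Nested graphs without multiple edges are described by words in the letters $\mathsf Y,\mathsf K,\mathsf X$ that do not begin with $\mathsf X$. The letters stand for $(a_v,r_v)=(1,0),(1,1),(0,1)$ respectively. Each $\mathsf Y$ or $\mathsf K$ is joined to the sink and to every later $\mathsf K$ or $\mathsf X$, and each $\mathsf K$ has a loop.

| Words | Graphs (with loops erased) |
|---|---|
| $\mathsf Y^n\mathsf X^{m-1}$ | $K_{m,n}$ |
| $\mathsf K^{n-1}$ | $K_n$ |
| $\mathsf Y^p\mathsf K^q$ | complete split graphs |
| words in $\mathsf Y,\mathsf X$ | all connected Ferrers graphs, with sink joined to a whole side |
| words in $\mathsf Y,\mathsf K$ | all connected threshold graphs, with a dominating sink |

The loopless graphs underlying these words are special 2-threshold graphs. Klee and Stamps [KS] and Go, Khwa, Luo and Stamps [GKLS] counted spanning trees of such graphs using triangular rank-one perturbations of the Laplacian. The proof of Theorem A uses the same device.

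### New results

**Theorem A (Cyclic Lemma).** *Let $G$ be nested and put $m=1+\sum_v r_v$. For each stable $c$ there is a unique $z\in\mathbb Z^V$ such that*
$$\rho(c)=c-Lz+\varepsilon(c)\,a,\qquad \varepsilon(c)=1-r\cdot z,$$
*is stable. Moreover:*

1. *Every toppling class contains exactly $m$ stable configurations, and $\rho$ permutes them cyclically.*
2. *The sequence $\varepsilon(c),\varepsilon(\rho c),\dots,\varepsilon(\rho^{m-1}c)$ has sum $1$. Let $\operatorname{grade}(c)$ be the number of its nonempty partial sums that are $\le0$. On each class, the grade takes each of the values $0,\dots,m-1$ exactly once.*
3. *If $c$ and $c-Ly$ are stable, with $y\ge0$ and $y\ne0$, then $\operatorname{grade}(c-Ly)<\operatorname{grade}(c)$. The parking configuration has grade $0$ and the recurrent one has grade $m-1$.*

The earlier lemmas concern families obtained from a fixed small graph by multiplying its vertices. We now consider all such families.

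Let $H$ be a graph with set of non-sink vertices $I$, and let $n\in\mathbb Z_{>0}^I$. The *blow-up* $G=H[n]$ replaces each $i\in I$ by an ordered set $V_i$ of $n_i$ vertices. For $u\in V_i$ and $v\in V_j$, including $u=v$, we set $A_{uv}=A_{ij}$ and $a_u=a_i$. Thus a loopless vertex becomes an independent set, and a vertex with one loop becomes a clique with loops. We write
$$d_i=a_i+\sum_jA_{ij}n_j$$
for the degree in $G$ of the vertices of $V_i$.

A *rearrangement* permutes entries within each $V_i$. A configuration is *sorted* if it is weakly increasing on each $V_i$. Write $c\approx c'$ if $c$ is toppling equivalent to a rearrangement of $c'$. This is the toppling-and-permuting equivalence of [ADDL]. Each $\approx$-class contains exactly one sorted recurrent configuration.

For $b\in\mathbb Z_{>0}^I$, the *box $b$* consists of the configurations with $0\le c_v<b_i$ for $v\in V_i$. Call $(G,b)$ *balanced* if all $\approx$-classes contain the same number of sorted configurations of the box. This is what the lemmas of [ADDL] and [DDL] assert in their cases.

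**Theorem B (classification).** *Suppose $H-s$ is connected and has an edge or a loop. Let $\Delta$ be the largest degree in $H$ of a non-sink vertex. Let $G=H[n]$ with all $n_i>2\Delta+2$, and let $b$ be arbitrary. Then $(G,b)$ is balanced if and only if both of the following hold:*

* *$\eta_i:=b_i-d_i\in\{0,1\}$ for every $i$;*
* *the graph $H^\eta$, obtained from $H$ by adding $\eta_i$ loops at each $i$, is nested.*

*These conditions are sufficient for every $H$ and every $n$. When they hold, each class has exactly $m=1+\sum_i r_in_i$ sorted elements in the box, where $r$ is the vector belonging to $H^\eta$. The number of sorted recurrent configurations is then*
$$\frac1m\prod_i\binom{b_i+n_i-1}{n_i}.$$

Taking $H^\eta=\mathsf K^k\mathsf X$, with $\eta=1$ exactly on the letters $\mathsf K$, gives the following. (Omit $\mathsf X$ if $n_0=1$.)

**Corollary.** *Consider any complete multipartite graph $K_{n_0,\dots,n_k}$ with $k\ge1$ and $N$ vertices, with the sink in part $0$. Each toppling-and-permuting class contains exactly $N$ sorted nonnegative configurations with heights $<N-n_0$ on part $0$ and $\le N-n_i$ on each part $i\ge1$.*

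In the other direction, a large blow-up of a 5-cycle is not balanced for any box, since every edge of a nested graph meets a neighbour of the sink.

The bound $2\Delta+2$ is optimal up to a constant factor (Section 6). Without multiple edges, however, doubling every vertex already decides the question for stable configurations.

**Theorem C.** *Let $H$ have no multiple edges or multiple loops, and let $g\ge2$. Replace every vertex, including $s$, by a number of copies divisible by $g$, and take one copy of $s$ as the sink. All toppling classes of the resulting graph contain equally many stable configurations if and only if $H$ is nested.*

Section 7 extends the fact that the operators $\varphi$ and $\psi$ of [ADDL] undo each other, from $K_n$ and $K_{m,n}$ to all complete multipartite graphs.

## 2. Proof of Theorem A

We first recall a standard fact, valid on every graph. If $c$ and $c-Lz$ are stable, then
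$$c\text{ parking}\ \Rightarrow\ z\le0,\qquad c\text{ recurrent}\ \Rightarrow\ z\ge0. \tag{1}$$
Indeed, suppose $\max z>0$, and let $U$ be the set where the maximum is attained. On $U$ we have $Lz\ge L\mathbf 1_U$, and off $U$ we have $L\mathbf 1_U\le0$. Hence $c-L\mathbf 1_U\ge0$, so $c$ is not parking. The second implication follows by considering $d-\mathbf 1-c$.

Now let $G$ be nested, and put $M=L+ar^{\mathsf T}$. By the definition of nested, $M$ is lower triangular with diagonal entries $d_v$. Successive division with remainder shows that for each $x\in\mathbb Z^V$ there is a unique $z\in\mathbb Z^V$ with $x-Mz$ stable. Since
$$c+a-Mz=c-Lz+(1-r\cdot z)a,$$
the map $\rho$ is well defined. Under the identification of the stable configurations with $\mathbb Z^V/M\mathbb Z^V$, it is translation by $a$.

Because $a=L\mathbf 1$, we have $M\mathbb Z^V+\mathbb Za=\Lambda$. So each orbit of $\rho$ is the full set of stable configurations of a toppling class. Also $M\mathbf 1=ma$, so $\rho^m$ is the identity.

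Define $P(c)=r\cdot L^{-1}c$. Then
$$P(\rho c)-P(c)=-r\cdot z+(m-1)\varepsilon(c)=m\varepsilon(c)-1 .$$
With $S_j=\varepsilon(c)+\dots+\varepsilon(\rho^{j-1}c)$, this gives
$$P(\rho^jc)-P(c)=mS_j-j. \tag{2}$$
Taking $j=m$ shows that $S_m=1$.

For $0<j<m$, the right side of (2) is nonzero, and it is negative exactly when $S_j\le0$. Hence each orbit has $m$ elements and $P$ is injective on it. Moreover, $\operatorname{grade}(c)$ is the number of elements of the orbit with smaller $P$. This proves parts 1 and 2.

In part 3 we have $P(c-Ly)=P(c)-r\cdot y\le P(c)$, and the inequality is strict by injectivity. The last assertion follows from (1). ∎

**Example.** The Ferrers graph $\mathsf{YXXYYX}$ has $d=(4,1,1,2,2,3)$ and $m=4$. One orbit is
$$100001\to200111\to300000\to000112\to100001 .$$
The values of $\varepsilon$ are $1,0,0,0$, and the grades are $0,3,2,1$.

## 3. Sufficiency in Theorem B

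Let $G=H[n]$ be any blow-up.

**Lemma 1.** *A rearrangement $c'$ of $c$ is toppling equivalent to $c$ if and only if $c'_v\equiv c_v\pmod{d_v}$ for all $v$.*

*Proof.* Call a vector *centred* if it sums to zero on each $V_i$. The vector $c'-c$ is centred, and $Lz=Dz$ for every centred $z$.

If $c'-c=Dz$, then $z$ is centred, so $c'-c=Lz$. Conversely, let $c'-c=Lz$. Rearrangements commute with $L$, so the average $\bar z$ of $z$ over all rearrangements satisfies $L\bar z=0$. Hence $\bar z=0$. Thus $z$ is centred and $c'-c=Dz$. ∎

Let $\operatorname{St}_G(c)$ be the number of stable configurations in $c+\Lambda$. By Lemma 1, sorting maps them bijectively onto the sorted stable configurations of the $\approx$-class of $c$. In particular, Theorem A contains the Cyclic Lemma of [ADDL].

The next lemma extends the moving frame of [ADDL] from two periodic paths to any number. Call $c$ *compact* if it is sorted and its entries on each $V_i$ differ by at most $d_i$. Write these entries as $c_i(1)\le\dots\le c_i(n_i)$. Extend them to a weakly increasing sequence on $\mathbb Z$ by
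$$c_i(t+n_i)=c_i(t)+d_i .$$

**Lemma 2.** *Compact configurations satisfy $c\approx c'$ if and only if there is $x\in\mathbb Z^I$ with*
$$c'_i(t)=c_i(t-x_i)+\sum_jA_{ij}x_j\qquad(i\in I,\ t\in\mathbb Z). \tag{3}$$

*Proof.* Let $c'$ be a rearrangement of $c-Lz$. Put $x_i=\sum_{v\in V_i}z_v$ and $h_i=\sum_jA_{ij}x_j$. For $v\in V_i$ we have
$$(c-Lz)_v=c_v-d_iz_v+h_i .$$
So the weakly increasing sequences $c_i(\cdot)$ and $c'_i(\cdot)-h_i$ take each integer value equally often. They therefore differ by a shift of index. A unit shift changes the sum over a period by $d_i$, so comparing sums shows that the shift is $x_i$.

Conversely, assume (3). The numbers $c_i(t-x_i)$ for $1\le t\le n_i$ are, in some order, the numbers $c_v-d_iz_v$ for $v\in V_i$, with suitable integers $z_v$. Comparing sums gives $\sum_{v\in V_i}z_v=x_i$. Hence $c'$ is a rearrangement of $c-Lz$. ∎

Now let $\eta\in\{0,1\}^I$ and $b_i=d_i+\eta_i$. Put $G^+=H^\eta[n]$, whose degrees are $d_i^+=d_i+\eta_in_i$. Call a configuration of $G^+$ *separated* if its entries are distinct modulo $d_i^+$ on each $V_i$ with $\eta_i=1$. A toppling shifts all residues on $V_i$ by the same amount, so being separated is invariant under $\approx$.

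**Lemma 3.** *The pair $(G,b)$ is balanced with common number $m$ if and only if $\operatorname{St}_{G^+}(c)=m$ for every separated $c$.*

*Proof.* The formula
$$\hat c_i(t)=c_i(t)+\eta_i(t-1)$$
defines a bijection from the sorted configurations of $G$ in the box $b$ to the sorted, stable, separated configurations of $G^+$. Both kinds are compact, and the formula holds for all $t\in\mathbb Z$. It turns (3) into
$$\hat c'_i(t)=\hat c_i(t-x_i)+\eta_ix_i+\sum_jA_{ij}x_j ,$$
which is (3) for $G^+$. So the bijection preserves $\approx$ in both directions. Every $\approx$-class of either graph contains a sorted stable configuration, and the lemma follows. ∎

If $H^\eta$ is nested, so is $G^+$: list the copies of each $i$ consecutively and give them the value $r_i$. Theorem A and Lemma 3 now prove sufficiency, with $m=1+\sum r_in_i$. Dividing the number of sorted configurations in the box by $m$ gives the counting formula.

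## 4. The box is forced

For $G=H[n]$, define the lattice
$$\Omega=D\mathbb Z^V+\sum_i\mathbb Z\mathbf 1_{V_i}.$$
It contains $\Lambda$, because
$$Le_v=d_ie_v-\sum_jA_{ij}\mathbf 1_{V_j}\qquad(v\in V_i). \tag{4}$$
The stable configurations in $c+\Omega$ are the $\prod d_i$ distinct configurations $c^t$ given by
$$c^t_v=(c_v+t_i)\bmod d_i\quad(v\in V_i),\qquad 0\le t_i<d_i .$$

**Lemma 4.** *If all $n_i,d_i\ge2$ and $(G,b)$ is balanced, then $b_i\in\{d_i,d_i+1\}$ for every $i$.*

*Proof.* Let $m>0$ be the common number, and fix $c$. Count the pairs $(c',C)$ in which $c'$ is a sorted configuration of the box and $C\subseteq c+\Omega$ is a toppling class containing a rearrangement of $c'$. Counting by $C$ gives $m[\Omega:\Lambda]$.

Now fix $c'$. By Lemma 1, the toppling classes containing a rearrangement of $c'$ correspond bijectively to the distinct rearrangements of its residue vector. Such a class lies in $c+\Omega$ exactly when that residue vector is one of the $c^t$. Hence
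$$m[\Omega:\Lambda]=\prod_i\Theta_i(c|_{V_i}),\qquad \Theta_i(x)=\sum_{t\bmod d_i}\nu_i(x+t\mathbf 1).$$
Here $\nu_i(x)$ counts the $n_i$-element multisets from $\{0,\dots,b_i-1\}$ that have the same multiset of residues modulo $d_i$ as $x$. The left side is positive and independent of $c$, so each $\Theta_i$ is constant.

Drop the index $i$ and write $b=qd+p$ with $0\le p<d$. A residue $t$ has $q_t$ representatives in $\{0,\dots,b-1\}$, where $q_t=q+1$ for $0\le t<p$ and $q_t=q$ for $p\le t<d$. Put $\mu_t=\binom{q_t+n-2}{n-1}$. With indices modulo $d$,
$$\Theta(0,\dots,0)=\sum_t\mu_t\,\frac{q_t+n-1}{n},\qquad \Theta(0,\dots,0,1)=\sum_t\mu_t\,q_{t+1}.$$
These two sums differ in each of the following cases.

* If $q=0$, they equal $p$ and $p-1$.
* If $q=1$ and $p\ge2$, they equal $d+np$ and $d+np+(n-1)(p-1)$.
* If $q\ge2$, then $\mu_t>0$ and $(q_t+n-1)/n\le1+q/2\le q_{t+1}$. The first inequality is strict for $t=d-1$.

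Therefore $q=1$ and $p\le1$. ∎

## 5. The graph is forced

We use characters and a group-ring product, as is customary in the study of lattice tilings by cubes since the work of Hajós.

For $\sigma\in(\mathbb R/\mathbb Z)^I$ put $h_i=\sum_jA_{ij}\sigma_j$. Call $\sigma$ *admissible* for $H[n]$ if $d_i\sigma_i=n_ih_i$ for all $i$. An *obstruction* is a nonzero admissible $\sigma$ such that $h_i\ne0$ whenever $\sigma_i\neq0$.

**Lemma 5.** *Let $G=H[n]$. If there is no obstruction, then $\operatorname{St}_G$ is constant. If there is one, then $\operatorname{St}_G$ is nonconstant, even on the configurations whose entries are distinct modulo $d_i$ on every $V_i$ with $n_i<d_i$.*

*Proof.* The group $\Omega$ is generated by the vectors $\mathbf 1_{V_i}$ and $d_ve_v$, subject only to the relations $d_i\mathbf 1_{V_i}=\sum_{v\in V_i}d_ve_v$. By (4), the characters $\chi$ of $\Omega/\Lambda$ therefore correspond to the admissible $\sigma$, through
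$$\chi(\mathbf 1_{V_i})=\alpha_i:=e^{2\pi\sqrt{-1}\,\sigma_i},\qquad \chi(d_ie_v)=\beta_i:=e^{2\pi\sqrt{-1}\,h_i}\quad(v\in V_i).$$
Fix $c$ and put $f_i(t)=\sum_{v\in V_i}\lfloor(c_v+t)/d_i\rfloor$. Then
$$\sum_{\omega\in\Omega/\Lambda}\operatorname{St}_G(c+\omega)\chi(\omega)=\sum_t\chi(c^t-c)=\prod_i\Phi_i,\qquad \Phi_i=\sum_{t=0}^{d_i-1}\alpha_i^t\beta_i^{-f_i(t)}. \tag{5}$$

Suppose there is no obstruction. Then every nontrivial $\chi$ has an index $i$ with $\beta_i=1\ne\alpha_i$. Since $\alpha_i^{d_i}=\beta_i^{n_i}=1$, we get $\Phi_i=0$. Fourier inversion gives $\operatorname{St}_G(c)=\prod d_i/[\Omega:\Lambda]$ for every $c$.

Suppose $\sigma$ is an obstruction. On each $V_i$ we choose $c$ to be one of
$$(0,1,\dots,n_i-2,\,n_i-1),\qquad(0,1,\dots,n_i-2,\,n_i).$$
If $\beta_i=1$, then $\alpha_i=1$, and $\Phi_i=d_i$ for either choice. If $\beta_i\ne1$, note that the two functions $f_i$ differ at exactly one $t\in\{0,\dots,d_i-1\}$, and there by $1$. So the two values of $\Phi_i$ differ, and we choose a nonzero one.

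Now (5) is nonzero for a nontrivial character, so $\operatorname{St}_G$ is nonconstant on $c+\Omega$. Every configuration in this coset has distinct residues on $V_i$ when $n_i<d_i$. ∎

**Lemma 6.** *Suppose $H-s$ is connected, the non-sink degrees of $H$ are at most $\Delta$, and all $n_i>2\Delta$. If $H$ is not nested, then $H[n]$ has an obstruction.*

*Proof.* **Step 1: peeling.** Start with $W=I$. As long as possible, delete from $W$ a vertex $j$ whose row $(A_{ji})_{i\in W}$ is a nonnegative integer multiple $r_j$ of $(a_i)_{i\in W}$. If $W$ became empty, the reverse of the deletion order would show that $H$ is nested. So the process stops at some $W\ne\emptyset$.

Let $\bar a$ and $\bar A_j$ be the restrictions to $W$ of $a$ and of row $j$. Then
$$\bar A_j=r_j\bar a\quad(j\in I\setminus W),\qquad \bar A_i\notin\mathbb Z\bar a\quad(i\in W). \tag{6}$$
Let $R\subseteq\mathbb Z^W$ be generated by $\bar a$ and the vectors $d_ie_i-n_i\bar A_i$ for $i\in W$.

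**Step 2: every $y\in R$ with $\|y\|_\infty\le\Delta$ lies in $\mathbb Z\bar a$.** Write
$$y=\sum_{i\in W}x_i(d_ie_i-n_i\bar A_i)-k\bar a$$
with integers $x_i$ and $k$. Put $w=1+\sum_{j\in I\setminus W}r_jn_j$. By (6),
$$y_i=\sum_{j\in W}A_{ij}n_j(x_i-x_j)+a_i(wx_i-k). \tag{7}$$
If $x$ is constant, then $y\in\mathbb Z\bar a$. Suppose it is not.

Replacing $(x,k)$ by $(x-\ell\mathbf 1,k-w\ell)$ leaves (7) unchanged, so we may assume $|k|\le w/2$. After negating $x$, $k$ and $y$ if necessary, we have $\max x\ge1$.

Let $U\subsetneq W$ be the set where $x$ is maximal. Since $H-s$ is connected, there is an edge $ij$ with $i\in U$ and $j\in I\setminus U$. For this $i$, every term of (7) is nonnegative.

* If $j\in W$, then $y_i\ge n_j>\Delta$.
* If $j\notin W$, then $r_ja_i=A_{ij}>0$. Hence $w>n_j$ and $y_i\ge w/2>\Delta$.

Both cases contradict $\|y\|_\infty\le\Delta$.

**Step 3: constructing the character.** In the group ring $\mathbb C[\mathbb Z^W]$ consider
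$$F=\prod_{i\in W}\bigl(1-T^{\bar A_i}\bigr).$$
The group $\mathbb Z^W/\mathbb Z\bar a$ is finitely generated with cyclic torsion subgroup, so it embeds in $\mathbb C^\times$. By (6), such an embedding annihilates no factor of $F$. Thus $F$ has nonzero image in $\mathbb C[\mathbb Z^W/\mathbb Z\bar a]$.

All exponents of $F$ lie in $[0,\Delta]^W$. By Step 2, two of them are congruent modulo $R$ only if they are congruent modulo $\mathbb Z\bar a$. So the image of $F$ in $\mathbb C[\mathbb Z^W/R]$ is also nonzero, and some unitary character of $\mathbb Z^W/R$ does not annihilate it. This character gives $\sigma\in(\mathbb R/\mathbb Z)^W$ with
$$\bar a\cdot\sigma=0,\qquad d_i\sigma_i=n_i\,\bar A_i\cdot\sigma,\qquad \bar A_i\cdot\sigma\ne0\qquad(i\in W).$$
Extend $\sigma$ by zero to $I$. For $j\notin W$ we have $h_j=r_j\,\bar a\cdot\sigma=0$. So $\sigma$ is an obstruction. ∎

**Proof of necessity in Theorem B.** Let $(G,b)$ be balanced. The hypotheses give $n_i,d_i\ge2$, so Lemma 4 gives $\eta\in\{0,1\}^I$.

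The non-sink degrees of $H^\eta$ are at most $\Delta+1$. If $H^\eta$ were not nested, Lemma 6 would give an obstruction for $G^+$. We have $n_i<d_i^+$ whenever $\eta_i=1$, so by Lemma 5 the function $\operatorname{St}_{G^+}$ would be nonconstant on separated configurations. This contradicts Lemma 3. ∎

## 6. Small multiplicities

### The bound in Theorem B must grow linearly in $\Delta$

Fix an integer $n\ge1$. Let $I=\{1,2\}$ and
$$a=(1,1),\qquad A_{11}=2n+2,\qquad A_{12}=1,\qquad A_{22}=0 .$$
Then $\Delta=2n+4$. This graph $H$ is not nested, since its later vertex $j$ would have $r_j=1$ and hence $A_{jj}=1$.

Take $n_1=n_2=n$. Admissibility reads $(n+1)\sigma_1=n\sigma_2$ and $(n+1)\sigma_2=n\sigma_1$. These imply $\sigma_2=-\sigma_1$ and $h_1=(2n+1)\sigma_1=0$, so there is no obstruction. By Lemma 5, the box $b=d$ is balanced, with multiplicities $\Delta/2-2$.

### Proof of Theorem C

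Let $n_s$ be the number of copies of $s$. The graph in the theorem is a blow-up $H'[n]$, where $H'$ is $H$ together with a twin $s'$ of $s$, and $n_{s'}=n_s-1$. Here $A_{is'}=a_i$ for $i\in I$, and $A_{s's'}=a_{s'}$ is the number of loops at $s$.

If $H$ is nested, put $s'$ last, with $r_{s'}=1$. Then $H'[n]$ is nested and Theorem A applies.

Suppose $H$ is not nested. It suffices to find a nonzero $\xi\in\{0,\pm1\}^I$ such that
$$a\cdot\xi=0,\qquad (A\xi)_i=\pm1\ \text{ whenever }\xi_i\ne0. \tag{8}$$
Indeed, $g$ divides $n_i$ and $d_i$ for all $i\in I$. So $\sigma=\xi/g$, extended by $\sigma_{s'}=0$, is then an obstruction, and Lemma 5 finishes the proof.

If a looped vertex $i$ has $a_i=0$, take $\xi=e_i$. Otherwise each vertex of $I$ has one of three kinds:

* $\mathsf Y$: adjacent to $s$, without a loop;
* $\mathsf K$: adjacent to $s$, with a loop;
* $\mathsf X$: not adjacent to $s$, without a loop.

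For an edge $ij$ within kind $\mathsf X$, take $\xi=e_i+e_j$. For an edge $ij$ within kind $\mathsf Y$, or a non-edge $ij$ within kind $\mathsf K$, take $\xi=e_i-e_j$. We may now assume that none of these occurs.

Order the kinds by $\mathsf Y<\mathsf K<\mathsf X$. When $i$ has an earlier kind than $j$, draw an arc $i\to j$ if they are adjacent, and $j\to i$ otherwise. If this orientation were acyclic, any linear extension would make $H$ nested, with $r=0$ on kind $\mathsf Y$ and $r=1$ elsewhere.

So there is a directed cycle. A shortest one has no chord, so its non-consecutive vertices have the same kind. It is therefore a triangle, or a 4-cycle alternating between two kinds.

* **Triangle.** Let its vertices be $y,k,x$, of kinds $\mathsf Y,\mathsf K,\mathsf X$. Apart from the loop at $k$, the edges of $H$ among them are either $\{yk,kx\}$ or $\{yx\}$. In both cases $\xi=e_y-e_k+e_x$ satisfies (8).
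* **4-cycle.** Write it as $i\to j\to i'\to j'\to i$, with $i,i'$ of the earlier kind. The edges of $H$ between the two kinds are $ij$ and $i'j'$. Take $\xi=e_i+e_j-e_{i'}-e_{j'}$. Contributions to $A\xi$ from within a kind are absent or cancel, so (8) holds. ∎

## 7. The operators $\varphi$ and $\psi$

Let $G$ be simple and loopless, and let $c$ be stable. The operator $\varphi$ of [ADDL] sends $c$ to a stable configuration $c-L\mathbf 1_U$, with $U\ne\emptyset$ of minimum size and ties broken lexicographically. The operator $\psi$ is defined in the same way with $c+L\mathbf 1_U$. By [ADDL, Theorems 2.4 and 2.6], such a $U$ exists unless $c$ is parking (for $\varphi$) or recurrent (for $\psi$).

**Proposition.** *Suppose $G-s$ is complete multipartite; the neighbourhood of $s$ is arbitrary. The stable configurations of each toppling class can be listed as $c^{(0)},\dots,c^{(\ell)}$, from parking to recurrent, so that*
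$$\varphi(c^{(j)})=c^{(j-1)},\qquad \psi(c^{(j-1)})=c^{(j)}\qquad(1\le j\le\ell).$$

*Proof.* Let $c$ and $c-Lz$ be stable. Then $|d_vz_v-(Az)_v|<d_v$, so $(Az)_v$ has the same strict sign as $z_v$ whenever $z_v\ne0$.

Write $z(Q)=\sum_{v\in Q}z_v$. For $v$ in a part $Q$ of $G-s$ we have $(Az)_v=z(V)-z(Q)$. If some $z_v>0$ with $v\in Q$, then $z$ has no negative entry on $Q$, and $z(V)>z(Q)>0$. In the same way, a negative entry forces $z(V)<0$. Hence $z\ge0$ or $z\le0$.

So the relation $L^{-1}(c-c')\ge0$ totally orders the stable configurations of a class. List them in increasing order. By (1), the first is parking and the last is recurrent.

For $j\ge1$, the configuration $\varphi(c^{(j)})=c^{(j)}-L\mathbf 1_U$ lies below $c^{(j)}$. Thus $c^{(j-1)}=c^{(j)}-Ly$ for a nonzero integer vector $y$ with $0\le y\le\mathbf 1_U$. Minimality of $U$ gives $y=\mathbf 1_U$. The argument for $\psi$ is symmetric. ∎

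On $K_{m,n}$, part 3 of Theorem A gives $\operatorname{grade}(c^{(j)})=j$. So our grade extends the grade of [ADDL].
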